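# Weak Poincaré inequalities by inverting the spectral distribution function

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ben-Artzi and Einav showed that a bound on the density of states near zero implies a weak Poincaré inequality and algebraic decay of the semigroup. We deduce their results from one observation: a smaller function has a larger inverse. The proof needs no spectral cutoff, no optimisation and no differential inequality. It also removes their growth hypothesis on the semigroup. When the density bound is global, it gives the optimal constants.

## 1. Setting and known results

Let $H\ge0$ be self-adjoint on a Hilbert space $\mathcal H$, with spectral measure $\Pi$. Put

$$P_t=e^{-tH},\qquad \mathcal E(u)=\|H^{1/2}u\|^2,\qquad \operatorname{Var}(u)=\|u-\Pi(\{0\})u\|^2,$$

with $\mathcal E=+\infty$ off the form domain. For a fixed $u\in\mathcal H$ write

$$V=\operatorname{Var}(u),\qquad F(\lambda)=\|\Pi((0,\lambda])u\|^2 .$$

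Then $F$ is nondecreasing and right-continuous, with $F(0+)=0$ and $F(\infty)=V$.

Ben-Artzi and Einav [2] work with a Markov generator and auxiliary normed spaces $\mathcal X,\mathcal Y$. They assume that $\frac{d}{d\lambda}(\Pi([0,\lambda])u,v)$ is continuous on an interval $(0,r)$. They also assume that its modulus there is at most $\psi(\lambda)\|u\|_{\mathcal X}\|v\|_{\mathcal Y}$, with $\psi$ integrable. Taking $v=u$ and integrating gives

$$F(\lambda)\le N\,\Psi(\lambda)\qquad(0<\lambda<r),\tag{H}$$

where $N=\|u\|_{\mathcal X}\|u\|_{\mathcal Y}$ and $\Psi(\lambda)=\int_0^\lambda\psi$. We use nothing but (H), and we allow $r=\infty$. As in [2, Remark 1.12], inverses are defined by

$$\Psi^{-1}(y)=\sup\{\lambda\in(0,r):\Psi(\lambda)\le y\},\qquad F^{-1}(s)=\sup\{\lambda>0:F(\lambda)\le s\},$$

with $\sup\emptyset=0$. These agree with the ordinary inverses wherever those exist.

The *power case* is $\psi(\lambda)=C_1\lambda^\alpha$ with $\alpha>-1$. There we put

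$$a=1+\alpha,\qquad p=1+\frac1a,\qquad q=1+a,$$

so that $\Psi(\lambda)=C_1\lambda^a/a$, $\ q=ap$ and $1/p+1/q=1$.

### The results of Ben-Artzi and Einav

The main theorem of [2] is (A) in its general form and (B) in its explicit form. Statements (C) and (D) are its complements. Numbering follows the arXiv version.

**(A)** (Theorem 1.9(a).) For all sufficiently small $K>0$,
$$\mathcal E(u)\ge(1-K)\,V\,\Psi^{-1}(KV/N).$$

**(B)** (Theorems 1.6 and 1.9(b,c).) In the power case with $\mathcal X=\mathcal Y$, the weak Poincaré inequality in Liggett's form [6] holds:
$$\operatorname{Var}(u)\le C\,\mathcal E(u)^{1/p}\,\|u\|_{\mathcal X}^{2/q}.$$

**(C)** (Theorem 1.7.) If moreover $\|P_tu\|_{\mathcal X}^2\le\|u\|_{\mathcal X}^2+C_2t^\beta$ with $C_2\ge0$, then
$$\operatorname{Var}(P_tu)\le\Big(V^{-1/a}+C_3\int_0^t\big(\|u\|_{\mathcal X}^2+C_2\tau^\beta\big)^{-1/a}d\tau\Big)^{-a}.$$
This is $O((\log t)^{-a})$ if $\beta=a$, $O(t^{\beta-a})$ if $0<\beta<a$, and $O(t^{-a})$ if $\beta\le0$ or $C_2=0$.

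**(D)** (Proposition 1.13.) Under further conditions on $\psi$, one has $\mathcal E(u)\ge N\rho^2\psi(\rho)$, where $\rho$ solves $\Psi(\rho)+\rho\psi(\rho)=V/N$. In the power case this gives $C=p\,C_1^{1/q}$.

Statements (B) and (C) carry an implicit condition:

$$r=\infty,\quad\text{or}\quad \operatorname{Var}(u)\le M\|u\|_{\mathcal X}^2\ \text{ for some $M$ and all }u\in\mathcal X\cap\mathcal H.\tag{$*$}$$

It holds whenever $\mathcal X$ embeds continuously in $\mathcal H$, as do the Sobolev and weighted spaces for which Theorems 1.6 and 1.7 are intended. It is exactly what the step "$r_0<r$" in [2, §3.1] requires. Likewise, (D) requires $\rho$ to lie in the interval on which the density bound holds. Section 5 shows that (B)–(D) are false without these provisos. Statement (A) needs none.

### Known methods

The proof in [2] is the only one I know for these statements. It is the cutoff argument that Nash [8] attributes to Stein. One cuts the spectrum at a level $\rho$, estimates the two parts, and chooses $\rho$ in terms of $u$. For (D), one maximises over $\rho$. For (C), one applies (B) along the flow, controls $\|P_tu\|_{\mathcal X}$ by the growth hypothesis, solves a nonlinear differential inequality, and distinguishes three cases.

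The idea behind our proof is the bathtub principle [5, Theorem 1.14]: energy is least when the lowest levels are filled first. Li and Yau [4] used it for eigenvalue sums. Rumin [10, §2] proved the analogue of part (i) below for confined mixed states, using the layer-cake formula, a truncation and Fubini's theorem. He also derived Nash inequalities from bounds on spectral projections [9]. It is well known that the spectral measure near zero governs the decay exponent; see [7] and [1, Proposition 2.1]. I claim no novelty for these principles, and none of these results is used below.

### What is new

1. A single short argument proves (A)–(D). Its only tools are the spectral theorem and the standard quantile change of variables. Compared with [2], it removes the cutoff, the choice and admissibility of the cutoff level, the maximisation, the differential inequality and the case analysis. Compared with the layer-cake route, it needs neither truncation nor a double integral.
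2. The bound in (C) holds with $C_2=0$ for every $u\in\mathcal X\cap\mathcal H$, with no growth hypothesis. The semigroup need not even preserve $\mathcal X$.
3. For $r=\infty$ we obtain the best constants $C$ and $C_3$ under the hypotheses of [2]. That paper asks how far its constant is from sharp (§1.3). In this class, its $C$ is too large by exactly the factor $(2+\alpha)^{1/(2+\alpha)}$.

## 2. The theorem and its proof

All the statements are trivial if $V=0$ or $N=\infty$, so assume $V>0$ and $0<N<\infty$.

**Theorem.** *Assume* (H).

**(i)** *For every $K\in(0,1)$,*
$$\mathcal E(u)\ \ge\ \int_0^V\Psi^{-1}(s/N)\,ds\ \ge\ (1-K)\,V\,\Psi^{-1}(KV/N).$$

*In the power case put $B=\max\{C_1N/a,\ V/r^a\}$, where $V/r^a=0$ if $r=\infty$. Then:*

**(ii)** $\displaystyle \operatorname{Var}(u)\le\big(p\,\mathcal E(u)\big)^{1/p}B^{1/q}$.

**(iii)** $\displaystyle \operatorname{Var}(P_tu)\le\Big(V^{-1/a}+\frac{2t}{qB^{1/a}}\Big)^{-a}$ *for all $t\ge0$.*

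**Proof.** For $0<s<V$ we have $0<F^{-1}(s)<\infty$. By monotonicity and right-continuity,
$$s<F(\lambda)\ \Longrightarrow\ F^{-1}(s)\le\lambda\ \Longrightarrow\ s\le F(\lambda).$$
So $F^{-1}$ carries Lebesgue measure on $(0,V)$ to the measure $dF$ on $(0,\infty)$. The spectral formulas $\mathcal E(u)=\int\lambda\,dF$ and $\operatorname{Var}(P_tu)=\int e^{-2t\lambda}dF$ therefore read

$$\mathcal E(u)=\int_0^VF^{-1}(s)\,ds,\qquad \operatorname{Var}(P_tu)=\int_0^Ve^{-2tF^{-1}(s)}\,ds.\tag{1}$$

By (H), every $\lambda\in(0,r)$ with $\Psi(\lambda)\le s/N$ has $F(\lambda)\le s$. Hence

$$F^{-1}(s)\ge\Psi^{-1}(s/N).\tag{2}$$

Each assertion follows by inserting (2) into (1).

(i) The first inequality is immediate. The second holds because the integrand is at least $\Psi^{-1}(KV/N)$ on $(KV,V)$.

(ii) For $0<s<V$ we have $\Psi^{-1}(s/N)=\min\{(as/(C_1N))^{1/a},\,r\}\ge(s/B)^{1/a}$. Thus
$$\mathcal E(u)\ge\int_0^V(s/B)^{1/a}\,ds=\frac{V^p}{p\,B^{1/a}}.$$

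(iii) Put $c=2t/(qB^{1/a})$. Since $e^{-x}\le(1+x/q)^{-q}$ for $x\ge0$,
$$\operatorname{Var}(P_tu)\le\int_0^Ve^{-2t(s/B)^{1/a}}ds\le\int_0^V\frac{ds}{(1+cs^{1/a})^{q}}=\big(V^{-1/a}+c\big)^{-a}.$$
The last equality holds because the integrand is the derivative of $(s^{-1/a}+c)^{-a}$, which vanishes at $0+$. ∎

## 3. Reading off (A)–(D)

**(A)** is contained in (i), and holds for every $K\in(0,1)$.

**(B).** Under $(*)$ we have $B\le A\|u\|_{\mathcal X}^2$. Here $A=C_1/a$ if $r=\infty$, and $A=\max\{C_1/a,\,M/r^a\}$ otherwise. So (ii) gives (B) with
$$C=p^{1/p}A^{1/q}.$$

**(C).** In the same way, (iii) gives

$$\operatorname{Var}(P_tu)\le\Big(V^{-1/a}+C_3\,t\,\|u\|_{\mathcal X}^{-2/a}\Big)^{-a},\qquad C_3=\frac{2}{qA^{1/a}}.\tag{3}$$

This implies (C), because the integral in (C) is at most $t\|u\|_{\mathcal X}^{-2/a}$. Even without $(*)$, part (iii) gives $\operatorname{Var}(P_tu)=O(t^{-a})$ for each $u\in\mathcal X\cap\mathcal H$. This is the fastest of the three rates in (C).

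**(D).** Let $\rho\in(0,r)$ solve $\Psi(\rho)+\rho\psi(\rho)=V/N$. The integrand in (i) is at least $\rho$ on $(N\Psi(\rho),V)$, an interval of length $N\rho\psi(\rho)$. Hence $\mathcal E(u)\ge N\rho^2\psi(\rho)$. For $r=\infty$, our constant in (B) is
$$p^{1/p}(C_1/a)^{1/q}=q^{-1/q}\cdot p\,C_1^{1/q},$$
which is the constant in (D) divided by $q^{1/q}>1$.

**Nash's inequality.** Let $H=P(D)$ on $L^2(\mathbb R^d)$, where $P$ is continuous, positive off the origin and homogeneous of degree $m>0$. The unitary Fourier transform satisfies $|\hat u|^2\le(2\pi)^{-d}\|u\|_1^2$, so
$$F(\lambda)=\int_{\{P\le\lambda\}}|\hat u|^2\,d\xi\le(2\pi)^{-d}\,|\{P\le1\}|\,\|u\|_1^2\,\lambda^{d/m}.$$
This is (H) with $r=\infty$ and $a=d/m$. For $P(\xi)=|\xi|^2$, part (ii) is Nash's inequality, which is [2, Corollary 1.11]. For every such $P$, part (iii) gives the rate $t^{-d/m}$. In [2, §4.3] decay for general homogeneous symbols is conditional on a bound for $\|P_tu\|_1$.

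This completes the proof of the results of [2]. The next two sections only show that the constants and provisos cannot be improved.

## 4. The constants are optimal

**Proposition.** *Fix $\alpha>-1$ and $C_1>0$. There are a Markov generator and a Banach space $\mathcal X$, continuously embedded in $\mathcal H$, that satisfy the hypotheses of* [2] *with $r=\infty$ and have the following properties. The constant $C=p^{1/p}(C_1/a)^{1/q}$ in* (B) *cannot be decreased, and the constant $C_3=\frac2q(a/C_1)^{1/a}$ in* (3) *cannot be increased.*

**Proof.** Take $H=(-\Delta)^{1/2}$ on $L^2(\mathbb R)$. Let $\mathcal X$ consist of the real $u\in L^2$ such that
$$\hat u(\xi)=(C_1/2)^{1/2}\,|\xi|^{\alpha/2}\,w_u(\xi)$$
with $w_u$ bounded and continuous. With the norm
$$\|u\|_{\mathcal X}=\max\{\|w_u\|_\infty,\ (a/C_1)^{1/2}\|u\|_2\}$$
it is a Banach space continuously embedded in $L^2$. It contains every real $u$ with $\hat u\in C_c(\mathbb R\setminus\{0\})$, and these functions are dense in the form domain. For $u,v\in\mathcal X$ and $\lambda>0$,
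$$\frac{d}{d\lambda}(\Pi([0,\lambda])u,v)=\frac{C_1}{2}\lambda^\alpha\sum_\pm w_u(\pm\lambda)\overline{w_v(\pm\lambda)}.$$
This is continuous, and its modulus is at most $C_1\lambda^\alpha\|u\|_{\mathcal X}\|v\|_{\mathcal X}$.

Define $u_n$ by $w_{u_n}(\xi)=(1-|\xi|^n)_+$, and let $A=C_1/a$. Then $\|u_n\|_{\mathcal X}=1$. By monotone convergence,
$$\operatorname{Var}(u_n)\to\int_0^1C_1\lambda^\alpha d\lambda=A,\qquad \mathcal E(u_n)\to\int_0^1C_1\lambda^{\alpha+1}d\lambda=A/p.$$
So (B) forces $C\ge p^{1/p}A^{1/q}$.

The two sides of (3) agree at $t=0$. Comparing their right derivatives there gives $2\mathcal E(u_n)\ge aC_3\operatorname{Var}(u_n)^p$. Letting $n\to\infty$ yields $C_3\le2/(qA^{1/a})$. ∎

This is optimality over the whole class. A particular pair $(H,\mathcal X)$ can do better, as in the sharp Nash inequality of Carlen and Loss [3].

## 5. The provisos cannot be dropped

Take $H=I-(I-\Delta)^{-1}$ on $L^2(\mathbb R)$. The operator $(I-\Delta)^{-1}$ is convolution with the probability density $\frac12e^{-|x|}$. Hence $P_t$ is a Markov semigroup preserving Lebesgue measure. Also $0\le H\le I$ and $\ker H=\{0\}$.

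For $0<\lambda<\frac12$, the symbol $\xi^2/(1+\xi^2)$ is at most $\lambda$ exactly when $|\xi|\le k(\lambda):=(\lambda/(1-\lambda))^{1/2}$. On this range $k'(\lambda)\le\sqrt2\,\lambda^{-1/2}$. For $u,v\in L^1\cap L^2$, the function
$$\frac{d}{d\lambda}(\Pi([0,\lambda])u,v)=k'(\lambda)\sum_\pm\hat u(\pm k(\lambda))\overline{\hat v(\pm k(\lambda))}$$
is therefore continuous, with modulus at most $\lambda^{-1/2}\|u\|_1\|v\|_1$. So the density hypothesis holds with $\mathcal X=\mathcal Y=L^1$, $\alpha=-\frac12$, $C_1=1$ and $r=\frac12$. Here $a=\frac12$ and $p=3$.

For $u_n=n\mathbf 1_{[0,1/n]}$ we have
$$\|u_n\|_1=1,\qquad \operatorname{Var}(u_n)=n,\qquad \mathcal E(u_n)\le n,\qquad \operatorname{Var}(P_1u_n)\ge e^{-2}n.$$
Statement (B) would give $n\le Cn^{1/3}$. Statement (C), whose growth hypothesis holds with $C_2=0$, would give $e^{-2}n\le C_3^{-1/2}$. Both fail for large $n$, so $(*)$ cannot be dropped. Statement (D) also fails if $\psi$ is extended beyond $r$ without extending the density bound, since it would then imply (B).

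The same computation applies to $L^1\cap L^2$ with the norm $\max\{\|u\|_1,n^{-1/2}\|u\|_2\}$, for which $(*)$ holds with $M=n$. So when $r<\infty$, the constants $C$ and $C_3$ cannot depend on $\alpha$ and $C_1$ alone, contrary to what is stated in [2]. They must involve $M$, as they do in Section 3.
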